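\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\bs}{\boldsymbol{s}}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Linear Phase Lifting of Multidimensional Filter Banks:\\ The Exact Obstruction and a Complete Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
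In one dimension, every two-channel whole-sample symmetric (WS) perfect reconstruction FIR filter bank factors into linear phase lifting steps. This paper determines what becomes of that theorem for nonseparable filter banks in $d\ge2$ dimensions. On the dyadic sampling lattice the theorem fails, and the failure is measured exactly by a homomorphism from the WS group onto the torus $(\R/\Z)^{d(d-1)/2}$: a filter bank has a linear phase lifting factorization if and only if its invariant is zero. The invariant can be read from any nonsymmetric lifting factorization. Every WS filter bank is obtained by linear phase lifting steps and gains from exactly one member of an explicit family of short base filter banks. On general lattices with at least $\max(d+2,5)$ channels, linear phase lifting, supplemented by at most $2^d-1$ two-channel lattice sections, is complete if and only if some polyphase coset differs from its mirror image. Dyadic half-sample symmetric filter banks factor in this way in every dimension $d\ge2$.
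\end{abstract}

\section{Introduction}

This paper concerns multidimensional finite impulse response (FIR) perfect reconstruction (PR) filter banks whose filters have linear phase. In one dimension, every two-channel FIR PR filter bank factors into lifting steps and gains~\cite{DS}. If the filter bank is whole-sample symmetric (WS), the lifting filters can be chosen symmetric~\cite{BW}. Linear phase is then built into every stage and survives quantization of the lifting coefficients. Brislawn organized such factorizations into group lifting structures and proved that they are unique~\cite{B1,B2}.

In $d\ge2$ dimensions, Suslin's theorem~\cite{Suslin} still gives a lifting factorization of every FIR PR filter bank with three or more channels, but its steps have no symmetry. One wants to know whether linear phase steps suffice, since only then does a search over linear phase lifting filters reach all linear phase filter banks.

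We settle this question on the dyadic lattice $2\Z^d$ for every $d\ge2$. For WS filter banks the answer is no. We construct an invariant, $\theta$, consisting of $d(d-1)/2$ real numbers modulo one, and prove that it is the \emph{only} obstruction. This yields a factorization
\begin{equation}\label{main}
\bH=\bD\,\bS_{k-1}\cdots\bS_0\,\bT(\tau),\qquad \tau\equiv\theta(\bH),
\end{equation}
of every WS filter bank into gains, linear phase lifting steps, and one explicit base matrix, which we call a \emph{twist} (Theorem~\ref{thm:WS}). We also decide when linear phase lifting is complete on an arbitrary lattice with at least $\max(d+2,5)$ channels (Theorem~\ref{thm:lattices}). The half-sample symmetric (HS) class, which is the more complicated class in one dimension, turns out to be unobstructed.

\subsection{A Filter Bank With No Linear Phase Lifting}

Consider images subsampled by two in each direction. Put $c_a=(Z_a+Z_a^{-1})/2$ and $s_a=(Z_a-Z_a^{-1})/2$ for $a=1,2$. For real $t$ define four filters $H_w=Z^w\widehat H_w$, $w\in\{0,1\}^2$, by $\widehat H_{00}=\widehat H_{11}=1$ and
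\[
\widehat H_{10}=1-2t\,c_1c_2s_2(s_1+s_2),\qquad
\widehat H_{01}=1+2t\,c_1c_2s_1(s_1+s_2).
\]
These filters are symmetric, and their supports fit in a $7\times7$ square. With all delays removed, the polyphase matrix is the identity on channels $00$ and $11$, and on the other two channels it is
\begin{equation}\label{example}
\bT(t)=I+2t\,c_1c_2\begin{bmatrix}-s_1s_2&-s_2^2\\ s_1^2&s_1s_2\end{bmatrix}.
\end{equation}
Since $\bT(t)\bT(t')=\bT(t+t')$, the filter bank is PR. It is a product of eight lifting steps that violate linear phase. We will see that it is a product of linear phase lifting steps and gains \emph{if and only if $t$ is an integer}.

The phenomenon also occurs among wavelet filter banks. If $\bH$ is a separable WS filter bank, such as the tensor square of the 5-tap/3-tap or 9-tap/7-tap filter bank, then $\bT(1/2)\bH$ has the same lowpass analysis and synthesis filters as $\bH$. It nevertheless has no linear phase lifting factorization.

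\subsection{Technical Approach}

Symmetric filters have zero gradient at DC. We attach to any lifting cascade a bilinear expression in the DC gradients of its steps, which therefore vanishes on symmetric cascades. Two cascades with the same product differ by an element of the algebraic $K$-group $K_2$ of a Laurent polynomial ring. The known structure of that group shows that the expression is well defined modulo integers.

The converse is harder. We first allow arbitrarily many auxiliary channels, both symmetric and antisymmetric. A filter bank then factors because of Waldhausen's theorem on amalgamated free products, applied to the group of translations and point reflections of $\Z^d$. Next we remove the antisymmetric auxiliary channels, and show that the price of doing so is exactly one twist. Finally we remove the symmetric auxiliary channels at no cost.

\subsubsection{Comparison to Other Work}
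Linear phase ladder structures in several dimensions go back to Kalker and Shah~\cite{KS}, and lifting is a standard tool for multidimensional design~\cite{KoS}. The algebraic theory of multidimensional PR filter banks is developed in~\cite{PKV}. Symmetric matrix extension in one variable, for any number of channels, is treated in~\cite{HZ,Zh}. The incompleteness results we know of in several variables concern two channels and use matrices of the type introduced by Cohn~\cite{Cohn,THK,IS}. Those obstructions disappear when a third channel is available. The twist~(\ref{example}) also has Cohn's shape, but its obstruction survives any number of symmetric auxiliary channels.

The closest algebraic precedent is Srinivas's theorem that $SK_1$ of the ring of even polynomials in two variables is nonzero~\cite{Sr}. Gubeladze extended this to other monoid rings~\cite{Gu}, and the $K$-theory of Srinivas's ring is computed in~\cite{CHWW}. The cause there, as here, is the singularity of the ring of even functions at the origin. Those results concern graded rings and matrices of unrestricted size. We have not found in the literature the periodic invariant $\theta$, its completeness, or a factorization theorem for these classes of filter banks.

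Two of our tools are adaptations. The cocycle in Section~\ref{sec:inv} is the Polyakov--Wiegmann cocycle~\cite{PW} evaluated at one point, and on $K_2$ it induces a multiple of the usual $d\log$ map. Section~\ref{sec:dup} adapts the stability arguments of Bass, Vaserstein, and Suslin--Tulenbaev~\cite{Bass,Va,ST} to channels of unequal types.

\subsubsection{Outline of the Paper}
Section~\ref{sec:fb} describes the filter banks and building blocks. Section~\ref{sec:inv} constructs $\theta$. Section~\ref{sec:aux} introduces and removes auxiliary channels. The factorization theorems are stated and proven in Section~\ref{sec:main}, and Section~\ref{sec:concl} concludes.

\section{Filter Banks and Lifting Factorizations}\label{sec:fb}

\subsection{Linear Phase Filters and Channel Types}

Let $d\ge2$, and let $\Gamma\subset\Z^d$ be a sampling lattice of index $M\ge2$ with basis $\gamma_1,\dots,\gamma_d$. An FIR filter is a real Laurent polynomial $H=\sum_n h(n)Z^n$. Put
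\[
z_a=Z^{\gamma_a},\quad \zeta_a=Z^{\gamma_a/2},\qquad
R=\R[z_1^{\pm1},\dots,z_d^{\pm1}]\subset\Rh=\R[\zeta_1^{\pm1},\dots,\zeta_d^{\pm1}].
\]
The filters form a free $R$-module of rank $M$, and a PR filter bank is a basis of this module. We disregard the order of the filters and delays of individual filters by lattice vectors. Write $f^*(Z)=f(Z^{-1})$, and call $f$ \emph{even} if $f^*=f$ and \emph{odd} if $f^*=-f$. \emph{DC} is the point $\zeta=1$.

\begin{defn}
Fix $\mu\in\Z^d$. A filter has \emph{linear phase} if $h(n)=\epsilon\,h(m-n)$ for some $\epsilon=\pm1$ and some $m=\mu+\sum_a w_a\gamma_a$ with $w\in\Z^d$. Its \emph{type} is $(w \bmod 2,\epsilon)$, and its \emph{zero-phase form} is $\widehat H=Z^{-m/2}H$. A \emph{linear phase filter bank} is a PR filter bank all of whose filters have linear phase for the same $\mu$.
\end{defn}

For $\Gamma=2\Z^d$, the choice $\mu=0$ gives the \emph{WS class}, which contains every PR filter bank whose filters are symmetric about integer points. The choice $\mu=(1,\dots,1)$ gives the \emph{HS class}.

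Types form a group under $(w,\epsilon)(w',\epsilon')=(w+w',\epsilon\epsilon')$, and this group grades $\Rh$:
\[
\Rh=\bigoplus_L\Rh_L,\qquad \Rh_{(w,\epsilon)}=\{f\in\zeta^wR: f^*=\epsilon f\}.
\]
For $u\in\Z^d$ let $c_u=(\zeta^u+\zeta^{-u})/2$ and $s_u=(\zeta^u-\zeta^{-u})/2$. We write $c_a,s_a$ when $u$ is the unit vector $e_a$. A \emph{fixed point} is a vector $\eta\in\{\pm1\}^d$, and the \emph{sign} of the type $(w,\epsilon)$ at $\eta$ is $\epsilon\eta^w$. ``Zeros'' will always mean zeros in $(\mathbb{C}^*)^d$, in the coordinates $\zeta$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] A point $p$ is a common zero of $\Rh_{LL'}$ if and only if $p^2=(p_1^2,\dots,p_d^2)$ is a fixed point at which $L$ and $L'$ have opposite signs.
\item[(b)] If elements $f_i\in\Rh_{L_i}$ have no common zero, then $\sum_i f_ig_i=1$ for some $g_i\in\Rh_{L_i}$, finitely many of them nonzero.
\item[(c)] If $f\in\Rh_{(w,\epsilon)}$ vanishes at DC, as it must when $\epsilon=-1$, then $f=\sum_a s_af_a$ with $f_a\in\Rh_{(w+e_a,-\epsilon)}$.
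\end{enumerate}
\end{lem}
\begin{IEEEproof}
The space $\Rh_{(w,\epsilon)}$ is spanned by the elements $\zeta^u+\epsilon\zeta^{-u}$ with $u\equiv w \pmod 2$. They all vanish at $p$ exactly when $p^{2u}=-\epsilon$ for all such $u$, that is, when every $p_a^4=1$ and $\epsilon p^{2w}=-1$. This gives (a). For (b), apply the Nullstellensatz and take homogeneous components. In (c), $f(p)=p^wf(1)=0$ for all $p\in\{\pm1\}^d$. The ideal of these points is $(s_1,\dots,s_d)$, and we again take homogeneous components.
\end{IEEEproof}

\subsection{Transfer Matrices and Base Filter Banks}

A \emph{list} $Q=(L_1,\dots,L_n)$ is a finite sequence of types, called its channels. It is \emph{positive} if every $\epsilon_i=+1$. A \emph{morphism} $Q'\to Q$ is a matrix whose $(i,j)$ entry lies in $\Rh_{L_iL'_j}$. The invertible morphisms $Q\to Q$ form a group, $\Aut(Q)$.

Let $\bH$ and $\bB$ be linear phase filter banks with lists $Q$ and $Q'$. Expanding $H_i$ in the basis $\bB$ gives $\widehat H_i=\sum_j g_{ij}\widehat B_j$ with unique coefficients $g_{ij}\in\zeta^{w_i+w_j'}R$. Applying $*$ and using uniqueness shows that $g=(g_{ij})$ is an isomorphism $Q'\to Q$. We write $\bH=g\bB$. Conversely, every isomorphism carries $\bB$ to a linear phase filter bank.

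The reflection $n\mapsto\mu-n$ permutes the cosets of $\Gamma$. A coset $n+\Gamma$ that it fixes carries the \emph{lazy filter} $Z^n$, which has $\epsilon=+1$. Distinct fixed cosets give distinct types. The remaining cosets form \emph{mirror pairs}. A mirror pair carries the \emph{Haar pair} $Z^n\pm Z^{m-n}$, whose types $(v,+),(v,-)$ can be given any $v$ by the choice of $m\in\mu+\Gamma$. A \emph{Haar base} consists of one lazy filter for each fixed coset and one Haar pair for each mirror pair.

\begin{lem}\label{lem:base}
Every linear phase filter bank, with list $Q$, equals $g\bB$ for some Haar base $\bB$ with list $Q$ and some $g\in\Aut(Q)$.
\end{lem}
\begin{IEEEproof}
Evaluate an isomorphism $Q'\to Q$ at a point $p$ with $p^2=\eta$. By Lemma~\ref{lem:basic}(a), entries joining channels of opposite signs vanish there. Hence $\sum_i\epsilon_i\eta^{w_i}$ is the same for $Q$ and $Q'$ at every fixed point. By Fourier inversion on $(\Z/2)^d$, the difference between the multiplicities of $(w,+)$ and $(w,-)$ is the same in both lists. Taking $Q'$ from a Haar base, we see that $Q$ consists of the lazy types and some pairs $(v,+),(v,-)$. Choose the Haar pairs to match.
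\end{IEEEproof}

In the WS class there are no mirror pairs, and the list is
\[
P=\bigl((w,+): w\in\{0,1\}^d\bigr).
\]
We identify the WS class with the \emph{WS group} $\mathscr{W}=\Aut(P)$. Its elements are the polyphase matrices with their delays removed.

\subsection{Lifting Steps, Lattice Sections, and Twists}

\begin{defn}
A \emph{linear phase lifting step} on $Q$ is a matrix $\bS_{ij}(f)=I+fE_{ij}$ with $i\ne j$ and $f\in\Rh_{L_iL_j}$. These steps generate the \emph{cascade group} $\sC(Q)$. A \emph{gain} is a constant invertible diagonal matrix.
\end{defn}

Gains normalize $\sC(Q)$. Any lifting step that takes one linear phase filter bank to another has the form just defined. Indeed, its zero-phase transfer matrix is a morphism with monomials on the diagonal, and the only even or odd monomial $\zeta^u$ is $1$.

For $u\in\Z^d$ put
\begin{equation}\label{xy}
x_u=(c_u,\,-s_u),\qquad y_u=(c_u,\,s_u)^T,\qquad\text{so that } x_uy_v=c_{u-v}.
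\end{equation}
The column $y_u$ is a morphism from $(v+u,+)$ to the pair $((v,+),(v,-))$, and $x_u$ is a left inverse. A \emph{lattice section} on this pair is a matrix
\[
\boldsymbol\Sigma_u(\lambda)=I+(\lambda-1)y_ux_u,\qquad\lambda\ne0.
\]

Let $\A$ be the space of real skew-symmetric $d\times d$ matrices, and $\A_\Z$ the subgroup of integer ones. Let $N=(0,-)$ and $F=((e_1,+),\dots,(e_d,+))$. Define morphisms $\bs:F\to N$ and $\omega(\tau):N\to F$, for $\tau\in\A$, by
\[
\bs=(s_1,\dots,s_d),\qquad \omega(\tau)_a=2\sum_b\tau_{ba}\,c_ac_bs_b.
\]
Skew symmetry gives $\bs\,\omega(\tau)=0$.

\begin{defn}
The \emph{twist} $\bT(\tau)\in\mathscr{W}$ equals $I+\omega(\tau)\bs$ on the sublist $F$ of $P$ and is the identity on the other channels.
\end{defn}

We have $\bT(\tau)\bT(\tau')=\bT(\tau+\tau')$. For $d=2$ and $\tau_{12}=t$ the twist is~(\ref{example}).

\section{The Lifting Invariant}\label{sec:inv}

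We use two known results. The Steinberg group, $K_2$, and symbols are as in~\cite{Milnor}.
\begin{enumerate}
\item[(F1)] For $n\ge3$, the groups $SL_n(R)$ and $SL_n(R[t])$ are generated by elementary matrices~\cite[Corollary~7.10]{Suslin}.
\item[(F2)] $K_2(R)$ is generated by the symbols $\{f,f'\}$ in which each of $f,f'$ is a nonzero constant or one of the $z_a$. This follows from the fundamental theorem for regular rings~\cite[\S6]{Quillen} and the fact that $K_2$ of a field is generated by symbols.
\end{enumerate}

\subsection{A Central Extension}

For $f\in\Rh$ let $df\in\R^d$ be the gradient at DC. Thus $ds_u=u$, $dz_a=2e_a$, and $df=0$ when $f$ is even. For $u,v\in\R^d$ let $u\wedge v=uv^T-vu^T\in\A$. For $g,h\in GL_n(\Rh)$ define
\begin{equation}\label{cocycle}
\kappa(g,h)=\tfrac18\tr\bigl(g(1)^{-1}dg\wedge dh\,h(1)^{-1}\bigr)\in\A,
\end{equation}
where entries of $dg$ and $dh$ are multiplied using $\wedge$. By the product rule, both $\kappa(g,h)+\kappa(gh,l)$ and $\kappa(h,l)+\kappa(g,hl)$ equal
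\[
\kappa(g,h)+\kappa(h,l)+\tfrac18\tr\bigl(g^{-1}dg\wedge h\,dl\,l^{-1}h^{-1}\bigr)\big|_{\zeta=1}.
\]
Hence $GL_n(\Rh)\times\A$ is a group under
\[
(g,\beta)(h,\beta')=(gh,\ \beta+\beta'+\kappa(g,h)).
\]
The subgroup $\A$ is central, and the construction is compatible with increasing $n$.

The cocycle vanishes if $g$ or $h$ has even entries. It also vanishes if $g$ and $h$ are triangular for the same ordering of the indices and one of them has unit diagonal, because the trace is then that of a strictly triangular matrix. This has two consequences. First, conjugation by $(\Delta,0)$, with $\Delta$ diagonal, sends $(S,0)$ to $(\Delta S\Delta^{-1},0)$ for every elementary matrix $S$. Second, the elements $(S,0)$ satisfy the Steinberg relations, since each relation involves matrices that are unitriangular for a single ordering. They therefore define a homomorphism $\phi$ on the Steinberg group of $R$.

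The symbol $\{f,f'\}$ is the commutator of lifts of $g=\diag(f,f^{-1},1)$ and $h=\diag(f',1,f'^{-1})$. So
\[
\phi\{f,f'\}=\kappa(g,h)-\kappa(h,g)=\frac14\,\frac{df}{f(1)}\wedge\frac{df'}{f'(1)}.
\]
This is zero if $f$ or $f'$ is constant, and $\phi\{z_a,z_b\}=e_a\wedge e_b$. By (F2),
\begin{equation}\label{K2}
\phi(K_2(R))=\A_\Z.
\end{equation}

\subsection{Definition and Evaluation of the Invariant}

Let $Q$ be a positive list, padded as needed with channels of type $(0,+)$. An \emph{ordinary lifting step} is a matrix $I+fE_{ij}$ with $f\in\zeta^{w_i+w_j}R$, with no symmetry required. With $\Delta=\diag(\zeta^{w_i})$, conjugation by $\Delta$ takes the ordinary steps bijectively to the elementary matrices over $R$, and it takes $\Aut(Q)$ into $GL_n(R)$.

The determinant of $g\in\Aut(Q)$ is an even unit, hence a constant. By (F1) we can write $g=\bD S_1\cdots S_k$ with a gain $\bD$ and ordinary steps $S_j$. Put
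\begin{equation}\label{theta}
\theta(g)=\sum_{j=2}^k\kappa(S_1\cdots S_{j-1},\,S_j)\pmod{\A_\Z}.
\end{equation}
Only the values and gradients of the lifting filters at DC enter this sum.

\begin{prop}\label{prop:theta}
Formula~(\ref{theta}) defines a homomorphism $\theta:\Aut(Q)\to\A/\A_\Z$. It vanishes on gains and linear phase lifting steps, and it is unchanged by adjoining positive channels on which $g$ is the identity. If $x:Q\to N$ and $y:N\to Q$ satisfy $xy=0$, then
\begin{equation}\label{transv}
\theta(I+yx)=\tfrac14\sum_i dy_i\wedge dx_i.
\end{equation}
In particular, $\theta(\bT(\tau))=\tau \bmod \A_\Z$.
\end{prop}
\begin{IEEEproof}
Let $\mathscr{G}$ be the group generated by the elements $(\bD,0)$ and $(S,0)$, for gains $\bD$ and ordinary steps $S$. If $\beta$ is the sum in~(\ref{theta}), then $(g,\beta)\in\mathscr{G}$. To see that $\theta$ is well defined, it suffices to show that $(I,\beta)\in\mathscr{G}$ implies $\beta\in\A_\Z$.

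Move all gains to the left and conjugate by $(\Delta,0)$. This expresses $(I,\beta)$ as $(\bD,0)$ times an element of the image of $\phi$. Here $\det\bD=1$, so $\bD$ is a product of constant elementary matrices and $(\bD,0)$ is also in the image of $\phi$. Thus $\beta\in\phi(K_2(R))$, and~(\ref{K2}) applies.

Elements of $\Aut(Q)$ have even entries, so $\kappa$ vanishes on them and $\theta$ is a homomorphism. The statements about gains, steps, and extra channels follow from the definition.

For~(\ref{transv}), take one more channel of type $(0,+)$. Let $Y$ have $y$ as its column in that channel, let $X$ have $x$ as its row in that channel, and let all other entries be zero. Then $X^2=Y^2=XY=0$, so
\begin{equation}\label{comm}
(I+Y)(I+X)(I-Y)(I-X)=I+YX.
\end{equation}
Each of the four factors is a product of ordinary steps that are unitriangular for one ordering, so it lies in $\mathscr{G}$ with second coordinate $0$. Each factor equals $I$ at DC, because $x$ and $y$ are odd. The second coordinate of the product is therefore the sum of $\frac18\tr(dG\wedge dG')$ over all pairs of factors with $G$ to the left of $G'$. This sum is $\frac14\tr(dY\wedge dX)$, which is~(\ref{transv}). For the twist it equals $\frac12\sum_{a,b}\tau_{ba}\,e_b\wedge e_a=\tau$.
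\end{IEEEproof}

\section{Auxiliary Channels}\label{sec:aux}

\subsection{Stable Classes}

Let $Q^m$ denote $m$ copies of the list $Q$. For $m\ge2$, the group $\sC(Q^m)$ is the elementary group $E_m(\End Q)$, since a step inside one copy is a commutator of two steps through another copy. Thus
\[
K(Q)=\varinjlim_m\ \Aut(Q^m)/\sC(Q^m)
\]
is the abelian group $K_1(\End Q)$, which we write additively. An automorphism $g$ of any list whose types occur in $Q$ has a class $[g]\in K(Q)$. The class is a homomorphism in $g$. It is invariant under conjugation and under $g\mapsto g\oplus I$, and it vanishes on block unitriangular matrices~\cite{Bass,Weibel}. Eliminating the off-diagonal blocks of $\left[\begin{smallmatrix}I&-x\\y&I\end{smallmatrix}\right]$ in the two possible ways gives
\begin{equation}\label{syl}
[I+xy]=[I+yx]
\end{equation}
for morphisms $x,y$ between two such lists, whenever $I+xy$ is invertible.

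Let $G_d$ be the group generated by the translations $z_1,\dots,z_d$ and an involution $\sigma$ that inverts them, and let $\Lambda=\R[G_d]$. Identify the type $(w,\epsilon)$ with the $\Lambda$-module $\zeta^wR$ on which $\sigma f=\epsilon f^*$. This module is isomorphic to $\Lambda(1+\epsilon z^w\sigma)/2$, and the module homomorphisms are exactly our morphisms. In particular,
\begin{equation}\label{free}
(w,+)\oplus(w,-)\cong\Lambda\quad\text{for every }w.
\end{equation}
If $Q$ contains such a pair, then $K(Q)=K_1(\Lambda)$ by Morita equivalence. Write $\langle\lambda;L\rangle$ for the class of multiplication by $\lambda\in\R^*$ on $L$.

The third known result we need is Waldhausen's~\cite[Theorems~1 and~4]{Wald}.
\begin{enumerate}
\item[(F3)] If $G=G'*_AG''$ and $\R[A]$ is regular noetherian, then the following sequence is exact:
\[
K_1(\R G')\oplus K_1(\R G'')\to K_1(\R G)\to K_0(\R A)\to K_0(\R G')\oplus K_0(\R G'').
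\]
\end{enumerate}

\begin{lem}\label{lem:K1}
For any fixed $v$, the group $K_1(\Lambda)$ is generated by the classes $\langle\lambda;(w,+)\rangle$, for all $w$, and the classes $\langle\lambda;(v,-)\rangle$.
\end{lem}
\begin{IEEEproof}
Let $A=\langle z_1,\dots,z_{d-1}\rangle$. The quotient $G_d/A$ is the free product of two groups of order two. So $G_d=G'*_AG''$, where $G'=\langle A,\sigma\rangle$ and $G''=\langle A,z_d\sigma\rangle$ are both isomorphic to $G_{d-1}$. The group $K_0(\R A)=\Z$ is generated by the free module, so the last map in (F3) is injective and the first is surjective.

By induction, $K_1(\Lambda)$ is generated by the images of $K_1$ of the algebras $\R[\langle z^w\sigma\rangle]\cong\R\times\R$. These images are generated by the classes $\langle\lambda;(w,\pm)\rangle$. By~(\ref{free}), the sum $\langle\lambda;(w,+)\rangle+\langle\lambda;(w,-)\rangle$ does not depend on $w$.
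\end{IEEEproof}

\subsection{Removing Duplicate Channels}\label{sec:dup}

\begin{defn}
A list is \emph{ample} if it has at least $d+2$ channels and there is no fixed point at which a sign occurs exactly once.
\end{defn}

The WS list $P$ is ample. It has $2^d\ge d+2$ channels, all signs are positive at $\eta=1$, and each sign occurs $2^{d-1}$ times at every other fixed point. Duplicating a channel preserves ampleness.

\begin{lem}\label{lem:shorten}
Let $Q=(L_1,\dots,L_n)$ with $n\ge d+2$, and let $2\le j\le n$. Suppose the entries of $r=(r_1,\dots,r_n):Q\to L_j$ have no common zero. Then there are $t_i\in\Rh_{L_1L_i}$ such that the elements $r_i+r_1t_i$, $2\le i\le n$, have no common zero.
\end{lem}
\begin{IEEEproof}
Choose finite-dimensional subspaces $W_i\subset\Rh_{L_1L_i}$ that generate the same ideals as the spaces $\Rh_{L_1L_i}$. Let $W$ be the complexification of $\bigoplus_{i\ge2}W_i$. Call $t\in W$ \emph{bad at $p$} if all $r_i+r_1t_i$ vanish at $p$. No $t$ is bad at a zero of $r_1$, so assume $r_1(p)\ne0$.

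If $p^2$ is not a fixed point, then by Lemma~\ref{lem:basic}(a) the $t$ that are bad at $p$ form an affine subspace of codimension $n-1>d$. As $p$ ranges over a $d$-dimensional variety, these subspaces lie in a proper algebraic subset of $W$.

There are finitely many other points $p$. At each of them $L_1$ and $L_j$ have the same sign, because $r_1(p)\ne0$. So $W_j$ does not vanish at $p$, and the bad $t$ lie in an affine hyperplane.

The real points of $W$ are Zariski dense, so one of them is bad nowhere.
\end{IEEEproof}

\begin{prop}\label{prop:stab}
If $Q$ is ample and $g\in\Aut(Q)$ has class zero in $K(Q)$, then $g\in\sC(Q)$.
\end{prop}
\begin{IEEEproof}
By induction it suffices to remove one duplicate channel. Number the channels so that it duplicates the first. Thus let $\nu=n+1$, $L_\nu=L_1$, $Q_1=(L_1,\dots,L_\nu)$, and suppose $g\oplus1\in\sC(Q_1)$. Define subgroups of $\sC(Q_1)$ by their generators:
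\[
\mathscr{A}=\langle\bS_{ij}:i\ne\nu\rangle,\quad
\mathscr{B}=\langle\bS_{ij}:j\ne1\rangle,\quad
\mathscr{V}=\langle\bS_{i1}:i\ne1\rangle,\quad
\sC'=\langle\bS_{ij}:i,j\ne1\rangle.
\]
The group $\sC'$ lies in $\mathscr{B}$, and it normalizes both $\mathscr{V}$ and the group generated by the $\bS_{1j}$. Every element of $\mathscr{Y}=\mathscr{AVB}$ has the form $a\,\bS_{\nu1}(f)\,b$ with $a\in\mathscr{A}$ and $b\in\mathscr{B}$. We claim that $\mathscr{Y}=\sC(Q_1)$.

\emph{Generators.} Since $Q$ is ample, the spaces $\Rh_{L_1L_j}$, $2\le j\le n$, have no common zero. By Lemma~\ref{lem:basic}(b), $1=\sum_kp_kq_k$ with $p_k,q_k\in\Rh_{L_1L_{j_k}}$ and $2\le j_k\le n$. Hence $\bS_{\nu1}(f)$ is the product of the commutators $[\bS_{\nu j_k}(fp_k),\bS_{j_k1}(q_k)]$. So $\sC(Q_1)$ is generated by $\mathscr{A}$ and the steps $\bS_{\nu j}(h)$ with $2\le j\le n$. It is enough to show that $\bS_{\nu j}(h)\mathscr{Y}\subset\mathscr{Y}$ for each such step.

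\emph{Normalization.} Take $a\,\bS_{\nu1}(f)\,b\in\mathscr{Y}$, and let $a_0\in\sC(Q)$ be the upper left $n\times n$ block of $a$. Lemma~\ref{lem:shorten} gives $t=\prod_{i=2}^n\bS_{1i}(t_i)$ such that entries $2,\dots,n$ of row $j$ of $a_0t$ have no common zero. Lemma~\ref{lem:basic}(b) then gives $v=\prod_{i=2}^n\bS_{i1}(v_i)$ with $(a_0tv)_{j1}=0$. Now
\[
a\,\bS_{\nu1}(f)\,b=(atv)\cdot\bigl(v^{-1}\bS_{\nu1}(f)\bigr)\cdot\Bigl(\prod_{i=2}^n\bS_{\nu i}(ft_i)\;t^{-1}b\Bigr),
\]
and the three factors lie in $\mathscr{A}$, $\mathscr{V}$, and $\mathscr{B}$. We may therefore write our element as
\[
a_1\,\bS_{1\nu}(f_1)\,u\,v_1\,b_1,
\]
where $a_1\in\sC(Q)$ has $(a_1)_{j1}=0$, $u$ is a product of steps $\bS_{i\nu}$ with $2\le i\le n$, $v_1\in\mathscr{V}$, and $b_1\in\mathscr{B}$.

\emph{Multiplication.} We have $\bS_{\nu j}(h)\,a_1=a_1y$ with $y=\prod_{i=2}^n\bS_{\nu i}(h\,(a_1)_{ji})\in\sC'$. Put $y_1=yu\in\sC'$. The product of $\bS_{\nu j}(h)$ with our element is
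\[
\bigl(a_1\,y\,\bS_{1\nu}(f_1)\,y^{-1}\bigr)\cdot\bigl(y_1v_1y_1^{-1}\bigr)\cdot\bigl(y_1b_1\bigr)\in\mathscr{AVB}.
\]
This proves the claim.

Now write $g\oplus1=a\,\bS_{\nu1}(f)\,b$. The last row of $a$ and the first column of $b$ are those of the identity, so comparing $(\nu,1)$ entries gives $f=0$. Then $b=a^{-1}(g\oplus1)$ also has the last row of the identity. Let $b_0$ be its block on channels $2,\dots,n$.

The block of $b$ on channels $2,\dots,\nu$ is a product of steps on those channels. Clearing its last column shows that $b_0\oplus1$ is such a product too. Since $L_\nu=L_1$, renaming channel $\nu$ as channel $1$ gives $1\oplus b_0\in\sC(Q)$. The upper left $n\times n$ block of $b$ differs from $1\oplus b_0$ by steps $\bS_{1i}$, so it lies in $\sC(Q)$. The same block of $a$ lies in $\sC(Q)$, and $g$ is the product of these two blocks.
\end{IEEEproof}

\subsection{Removing Antisymmetric Channels}

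In this subsection classes lie in $K(P)$ unless stated otherwise. Every automorphism of a positive list has such a class.

Let $Q=(Q_+,N^m)$ with $Q_+$ positive. Cover it by the positive list $\widetilde Q=(Q_+,F^m)$, using
\[
\pi=I\oplus\bs\oplus\cdots\oplus\bs:\ \widetilde Q\to Q.
\]
The part of $\widetilde Q$ lying over channel $i$ of $Q$ is called \emph{block $i$}. The morphisms $\xi:Q\to\widetilde Q$ for which $I+\pi\xi$ is invertible form a group under $\xi\circ\xi'=\xi+\xi'+\xi\pi\xi'$. The inverse of $\xi$ is $-\xi(I+\pi\xi)^{-1}$. This group has two homomorphisms,
\[
\rho(\xi)=I+\pi\xi\in\Aut(Q),\qquad \delta(\xi)=[I+\xi\pi]\in K(P).
\]
We would like to assign the class $\delta(\xi)$ to the matrix $\rho(\xi)$. The next lemma shows that the ambiguity in doing so is a twist.

\begin{lem}\label{lem:null}
If $\rho(\xi)=I$, then $\delta(\xi)=[\bT(\tau)]$ for some $\tau\in\A$. When $m=1$ and $(\xi_1,\dots,\xi_d)^T$ is the component $N\to F$ of $\xi$, one can take $2\tau_{ba}=(d\xi_a)_b$.
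\end{lem}
\begin{IEEEproof}
The kernel of $\rho$ consists of the $\xi$ with $\pi\xi=0$, and on it the group law is addition. Split $\xi$ into its components from channel $j$ to block $i$. Each component is again in the kernel. If $i\ne j$, then $I+\xi\pi$ is block unitriangular and $\delta(\xi)=0$. If channel $i$ is in $Q_+$, the component is zero. It remains to treat $\xi:N\to F$ with $\bs\xi=0$.

The sequence $s_1,\dots,s_d$ is regular in $\Rh$, so its relations are generated by the Koszul relations. That is, $\xi_a=\sum_bh_{ab}s_b$ with $h$ skew-symmetric. Taking homogeneous components, we may assume $h_{ab}\in\Rh_{(e_a+e_b,+)}$. Then $h_{ab}(1)=(d\xi_a)_b$, and we define $\tau$ by $2\tau_{ba}=h_{ab}(1)$.

Since $\delta(\omega(\tau))=[\bT(\tau)]$, we may subtract $\omega(\tau)$ and assume that every $h_{ab}$ vanishes at DC. By Lemma~\ref{lem:basic}(c), $\xi$ is then a sum of terms $\ell\,s_k$, where
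\[
\ell=q\,(s_be_a-s_ae_b):\ (e_k,+)\to F,\qquad q\in\Rh_{(e_a+e_b+e_k,-)}.
\]
Both $(e_k,+)$ and $F$ are positive, and $\bs\ell=0$. By~(\ref{syl}),
\[
\delta(\ell s_k)=[I+\ell\,(s_k\bs)]=[1+s_k\bs\ell]=0.
\]
\end{IEEEproof}

\begin{prop}\label{prop:gen}
Every element of $K(P)$ equals $[\bD]+[\bT(\tau)]$ for some gain $\bD$ of $P$ and some $\tau\in\A$.
\end{prop}
\begin{IEEEproof}
Let $g\in\Aut(P^n)$. By Lemma~\ref{lem:K1}, after multiplying $g$ by a gain we may assume that its class in $K_1(\Lambda)$ is $\langle\lambda;N\rangle$. The list $(P,N)$ contains a pair~(\ref{free}). So on some list $Q=(P^m,N^m)$, the matrix $g\oplus I$ is a product of linear phase lifting steps and a constant matrix acting on $N^m$.

A step between two copies of $N$ is the product of a constant step and a step whose filter vanishes at DC. Moving all constant matrices on $N^m$ to the right gives
\[
g\oplus I=\Bigl(\prod_kU_kS_kU_k^{-1}\Bigr)U.
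\]
Here $U_k,U\in GL_m(\R)$ act on $N^m$, and each $S_k=\bS_{ij}(f)$ either updates a positive channel $i$ or has $f(1)=0$. Entries joining positive and negative channels vanish at DC, so evaluating the $N^m$ block at DC shows that $U=I$.

Each $S_k$ equals $\rho(\xi_k)$ for a morphism $\xi_k$ from channel $j$ to block $i$. This is clear if channel $i$ is positive, and it follows from Lemma~\ref{lem:basic}(c) otherwise. Since $i\ne j$, we have $\delta(\xi_k)=0$.

Let $\widetilde U_k$ act on $F^m$ as $U_k\otimes I_d$, so that $U_k\pi=\pi\widetilde U_k$. Then $\widetilde U_k\xi_kU_k^{-1}$ has image $U_kS_kU_k^{-1}$ under $\rho$ and image $0$ under $\delta$. The product of these elements is a $\xi$ with $\rho(\xi)=g\oplus I$ and $\delta(\xi)=0$.

On the other hand, $\xi'=(g-I)\oplus0$ has $\rho(\xi')=g\oplus I$ and $\delta(\xi')=[g]$. Apply Lemma~\ref{lem:null} to $\xi^{-1}\circ\xi'$.
\end{IEEEproof}

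It remains to see why integer twists can be lifted. The reason is that the point reflections in the four corners of a parallelogram multiply to the identity.

\begin{prop}\label{prop:period}
If $\tau\in\A_\Z$, then $[\bT(\tau)]$ is the class of a gain.
\end{prop}
\begin{IEEEproof}
Take $Q=((0,+),N)$, and let $x_k,y_k$ be as in~(\ref{xy}) for $k\in\Z^d$. By Lemma~\ref{lem:basic}(c), $s_k=\bs\,q_k$ for a morphism $q_k:(k,+)\to F$. Taking gradients gives $q_k(1)=k$. Put
\[
\tilde y_k=\begin{bmatrix}c_k\\ q_k\end{bmatrix},\qquad \xi_k=-2\tilde y_kx_k,\qquad r_k=\rho(\xi_k)=I-2y_kx_k.
\]
By~(\ref{syl}), $\delta(\xi_k)=[1-2x_ky_k]=\langle-1;(k,+)\rangle$, which is the class of a gain. Also
\begin{equation}\label{refl}
x_kr_l=x_k-2c_{k-l}\,x_l=-x_{2l-k}.
\end{equation}

Let $u,v\in\Z^d$. Four applications of~(\ref{refl}) show that $r_0r_ur_{u+v}r_v$ fixes every $x_k$, so this product is $I$. Thus $\xi=\xi_0\circ\xi_u\circ\xi_{u+v}\circ\xi_v$ is in the kernel of $\rho$, and $\delta(\xi)$ is the class of a gain. Using $\xi\circ\xi'=\xi\rho(\xi')+\xi'$ and~(\ref{refl}), we find
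\[
\xi=-2\bigl(-\tilde y_0x_0+\tilde y_ux_{-u}-\tilde y_{u+v}x_{v-u}+\tilde y_vx_v\bigr).
\]
Its component $N\to F$ is $2(q_us_{-u}-q_{u+v}s_{v-u}+q_vs_v)$. The matrix with entries $(d\xi_a)_b$ is therefore
\[
2\bigl(-uu^T-(u+v)(v-u)^T+vv^T\bigr)=2(vu^T-uv^T).
\]
Lemma~\ref{lem:null} gives $\delta(\xi)=[\bT(u\wedge v)]$, and the matrices $u\wedge v$ generate $\A_\Z$.
\end{IEEEproof}

\section{The Factorization Theorems}\label{sec:main}

\subsection{Whole-Sample Symmetric Filter Banks}

\begin{thm}[WS factorization]\label{thm:WS}
Let $d\ge2$, and let $\mathscr{W}$ be the group of WS filter banks on the lattice $2\Z^d$.
\begin{enumerate}
\item[(a)] The homomorphism $\theta:\mathscr{W}\to\A/\A_\Z\cong(\R/\Z)^{d(d-1)/2}$ is surjective. A filter bank $\bH\in\mathscr{W}$ is a product of linear phase lifting steps and gains if and only if $\theta(\bH)=0$.
\item[(b)] Every $\bH\in\mathscr{W}$ has a factorization
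\[
\bH=\bD\,\bS_{k-1}\cdots\bS_0\,\bT(\tau)
\]
with a gain $\bD$, linear phase lifting steps $\bS_i$ on its own $2^d$ channels, and $0\le\tau_{ab}<1$ for $a<b$.
\item[(c)] In (b), the matrix $\tau$ and the absolute values of the entries of $\bD$ are uniquely determined by $\bH$.
\end{enumerate}
\end{thm}

\paragraph*{Remarks}
In the language of~\cite{B1}, the theorem says that $\mathscr{W}=\mathscr{DC}\mathfrak{B}$, where the base set $\mathfrak{B}$ consists of the twists in (b) and the base of each filter bank is unique. The individual steps cannot be unique, because of the commutator relations among three channels.

By Proposition~\ref{prop:theta}, no number of symmetric auxiliary channels removes the obstruction. One \emph{antisymmetric} auxiliary channel does, since the steps in~(\ref{comm}) have linear phase when the extra channel is given type $N$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:WS}]
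By Proposition~\ref{prop:gen}, $[\bH]=[\bD]+[\bT(\tau)]$ in $K(P)$. By Proposition~\ref{prop:period} we can reduce $\tau$ to the stated range at the cost of changing $\bD$. Then $\bD^{-1}\bH\,\bT(\tau)^{-1}$ has class zero. Since $P$ is ample, this matrix lies in $\sC(P)$ by Proposition~\ref{prop:stab}. This proves (b).

Applying $\theta$ to the factorization gives $\theta(\bH)=\tau\bmod\A_\Z$. Together with Proposition~\ref{prop:theta}, this proves (a) and the uniqueness of $\tau$.

For a fixed point $\eta$, choose $p$ with $p^2=\eta$. The matrix $\bH(p)$ splits into two diagonal blocks, $\bH_+$ and $\bH_-$, according to the signs of the channels. The ratio $|\det\bH_+|/|\det\bH_-|$ is multiplicative in $\bH$. It equals $1$ on steps and twists, which are unipotent. Its logarithm is therefore $\sum_w\eta^w\log|D_{ww}|$, and Fourier inversion recovers each $|D_{ww}|$.
\end{IEEEproof}

The obstruction vanishes for a large class of nonseparable filter banks.

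\begin{cor}
If each filter of $\bH\in\mathscr{W}$ is symmetric in each coordinate separately, then $\bH$ is a product of linear phase lifting steps and gains.
\end{cor}
\begin{IEEEproof}
The $(w,v)$ entry of $\bH$ is the part of $\widehat H_w$ supported on $w+v+2\Z^d$. It is therefore a polynomial in $c_1,\dots,c_d$ whose exponent vectors are congruent to $w+v$ modulo $2$. Substituting $tc_a$ for each $c_a$ gives a family $\bH_t\in\mathscr{W}$ that is polynomial in $t$ and has constant determinant. Here $\bH_1=\bH$, and $\bH_0$ is a gain.

Applying (F1) over $R[t]$, we obtain a polynomial $\beta:\R\to\A$ with $\theta(\bH_t)=\beta(t)\bmod\A_\Z$. The substitution $\zeta_a\mapsto\zeta_a^{-1}$ fixes $\bH_t$, preserves ordinary lifting steps, and negates the $(a,b)$ entry of the sum~(\ref{theta}). Hence $2\beta_{ab}(t)\in\Z$ for all real $t$, so $\beta$ is constant. Thus $\theta(\bH)=\theta(\bH_0)=0$, and Theorem~\ref{thm:WS} applies.
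\end{IEEEproof}

The lifting filters supplied by the corollary are even. We do not claim that they are symmetric in each coordinate.

\subsection{Other Sampling Lattices and Symmetry Classes}

There are no mirror pairs exactly when $2\Z^d\subset\Gamma$ and $\mu\in\Gamma$.

\begin{thm}[Completeness of linear phase lifting]\label{thm:lattices}
Let $d\ge2$, let $\Gamma\subset\Z^d$ have index $M\ge2$, and let $\mu\in\Z^d$.
\begin{enumerate}
\item[(a)] Suppose $M\ge d+2$ and there are at least two mirror pairs. Then every linear phase filter bank has a factorization
\[
\bH=\bD\,\bS_{k-1}\cdots\bS_0\prod_{0\ne u\in\{0,1\}^d}\boldsymbol\Sigma_u(\lambda_u)\ \bB,
\]
where $\bD$ is a gain, the $\bS_i$ are linear phase lifting steps, $\bB$ is a Haar base, and the lattice sections all act on one Haar pair.
\item[(b)] If there are no mirror pairs, then some linear phase filter bank cannot be obtained from the Haar base by linear phase lifting steps and gains.
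\end{enumerate}
If $M\ge\max(d+2,5)$, then exactly one of (a) and (b) applies.
\end{thm}

\paragraph*{Remarks}
Part (a) covers $\Gamma=2\Z^d$ with any $\mu\notin\Gamma$, since there are then $2^{d-1}$ mirror pairs. In particular it covers the HS class. In one dimension, HS factorization needs base filter banks of unbounded length~\cite{BW,B2}. Here the base has bounded support and $2^d-1$ real parameters. Part (b) includes the quincunx lattice. No lattice sections are available in (b), because all channels are positive.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lattices}]
(a) Write $\bH=g\bB$ with $g\in\Aut(Q)$, by Lemma~\ref{lem:base}. Each Haar pair contributes both signs at every fixed point, so $Q$ is ample. Also $K(Q)=K_1(\Lambda)$.

Fix a Haar pair with types $(v,+),(v,-)$. By~(\ref{syl}), the section $\boldsymbol\Sigma_u(\lambda)$ has class $\langle\lambda;(v+u,+)\rangle$ in $K_1(\Lambda)$. Gains on the pair supply $\langle\lambda;(v,\pm)\rangle$. By Lemma~\ref{lem:K1} we can choose $\bD$ and the $\lambda_u$ so that
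\[
\bD^{-1}g\Bigl(\prod_u\boldsymbol\Sigma_u(\lambda_u)\Bigr)^{-1}
\]
has class zero. Now apply Proposition~\ref{prop:stab}.

(b) The list is positive and its types are distinct. Adding the same vector to every $w_i$ does not change the morphisms. After doing so and changing the basis of $\Gamma$, we may assume that two of the channels have types $(e_1,+)$ and $(0,+)$. On these channels put
\[
x=(s_1,\ c_2s_2),\qquad y=c_1\,(c_2s_2,\ -s_1)^T.
\]
Then $xy=0$, and~(\ref{transv}) gives $\theta(I+yx)=-\frac12\,e_1\wedge e_2\notin\A_\Z$. So $I+yx$ is not a product of linear phase lifting steps and gains.

Finally, the number of fixed cosets is either zero or the order of the $2$-torsion subgroup of $\Z^d/\Gamma$, which divides $M$. If there is exactly one mirror pair, this number is $M-2$, which forces $M\le4$.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}

Linear phase lifting is complete for two-channel WS filter banks in one dimension, but it is incomplete for dyadic WS filter banks in every higher dimension. Theorem~\ref{thm:WS} identifies exactly what is missing: $d(d-1)/2$ real parameters, each defined modulo one and each computable from a nonsymmetric factorization. A design procedure that starts from the lazy filter bank and varies only linear phase lifting filters and gains can never change these parameters. Adding one twist, as in~(\ref{main}), makes the parameterization complete. Theorem~\ref{thm:lattices} gives complete parameterizations for the dyadic HS class and for every lattice with a mirror pair and enough channels.

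Some questions remain. The proofs give no bound on the number of lifting steps. Lattices that have a mirror pair and fewer than $\max(d+2,5)$ channels are covered only when Theorem~\ref{thm:lattices}(a) applies. For lattices strictly between $2\Z^d$ and $\Z^d$ with $\mu\in\Gamma$, we have shown that an obstruction exists but have not determined all obstructions.

\begin{thebibliography}{99}
\bibitem{DS} I.~Daubechies and W.~Sweldens, ``Factoring wavelet transforms into lifting steps,'' \emph{J. Fourier Anal. Appl.}, vol.~4, 1998.
\bibitem{BW} C.~M. Brislawn and B.~Wohlberg, ``The polyphase-with-advance representation and linear phase lifting factorizations,'' \emph{IEEE Trans. Signal Process.}, vol.~54, 2006.
\bibitem{B1} C.~M. Brislawn, ``Group lifting structures for multirate filter banks, I: Uniqueness of lifting factorizations,'' \emph{IEEE Trans. Signal Process.}, vol.~58, 2010; arXiv:1310.2206.
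\bibitem{B2} C.~M. Brislawn, ``Group lifting structures for multirate filter banks, II: Linear phase filter banks,'' \emph{IEEE Trans. Signal Process.}, vol.~58, 2010.
\bibitem{Suslin} A.~A. Suslin, ``On the structure of the special linear group over polynomial rings,'' \emph{Math. USSR Izv.}, vol.~11, 1977.
\bibitem{KS} T.~Kalker and I.~Shah, ``Ladder structures for multidimensional linear phase perfect reconstruction filter banks and wavelets,'' \emph{Proc. SPIE}, vol.~1818, 1992.
\bibitem{KoS} J.~Kova\v{c}evi\'c and W.~Sweldens, ``Wavelet families of increasing order in arbitrary dimensions,'' \emph{IEEE Trans. Image Process.}, vol.~9, 2000.
\bibitem{PKV} H.~Park, T.~Kalker, and M.~Vetterli, ``Gr\"obner bases and multidimensional FIR multirate systems,'' \emph{Multidimens. Syst. Signal Process.}, vol.~8, 1997.
\bibitem{HZ} B.~Han and X.~Zhuang, ``Matrix extension with symmetry and its application to filter banks,'' arXiv:1001.1117, 2010.
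\bibitem{Zh} X.~Zhuang, ``Matrix extension with symmetry and construction of biorthogonal multiwavelets,'' arXiv:1006.2412, 2010.
\bibitem{Cohn} P.~M. Cohn, ``On the structure of the $GL_2$ of a ring,'' \emph{Publ. Math. IH\'ES}, vol.~30, 1966.
\bibitem{THK} L.~Tolhuizen, H.~Hollmann, and T.~Kalker, ``On the realizability of biorthogonal, $m$-dimensional two-band filter banks,'' \emph{IEEE Trans. Signal Process.}, vol.~43, 1995.
\bibitem{IS} V.~Ionin and A.~Semidetnov, ``An explicit non-elementary matrix over a bivariate Laurent polynomial ring,'' arXiv:2609.04275, 2026.
\bibitem{Sr} V.~Srinivas, ``$K_1$ of the cone over a curve,'' \emph{J. Reine Angew. Math.}, vol.~381, 1987.
\bibitem{Gu} J.~Gubeladze, ``Nontriviality of $SK_1(R[M])$,'' \emph{J. Pure Appl. Algebra}, vol.~104, 1995.
\bibitem{CHWW} G.~Corti\~nas, C.~Haesemeyer, M.~E. Walker, and C.~Weibel, ``$K$-theory of cones of smooth varieties,'' \emph{J. Algebraic Geom.}, vol.~22, 2013; arXiv:0905.4642.
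\bibitem{PW} A.~M. Polyakov and P.~B. Wiegmann, ``Goldstone fields in two dimensions with multivalued actions,'' \emph{Phys. Lett. B}, vol.~141, 1984.
\bibitem{Bass} H.~Bass, \emph{Algebraic $K$-Theory}. Benjamin, 1968.
\bibitem{Va} L.~N. Vaserstein, ``On the stabilization of the general linear group over a ring,'' \emph{Math. USSR Sb.}, vol.~8, 1969.
\bibitem{ST} A.~A. Suslin and M.~S. Tulenbaev, ``Stabilization theorem for the Milnor $K_2$-functor,'' \emph{Zap. Nauchn. Sem. LOMI}, vol.~64, 1976.
\bibitem{Milnor} J.~Milnor, \emph{Introduction to Algebraic $K$-Theory}. Princeton Univ. Press, 1971.
\bibitem{Quillen} D.~Quillen, ``Higher algebraic $K$-theory: I,'' in \emph{Lecture Notes in Math.}, vol.~341. Springer, 1973.
\bibitem{Weibel} C.~A. Weibel, \emph{The $K$-Book}. Amer. Math. Soc., 2013.
\bibitem{Wald} F.~Waldhausen, ``Algebraic $K$-theory of generalized free products,'' \emph{Ann. of Math.}, vol.~108, 1978.
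\end{thebibliography}
\end{document}
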